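\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\M}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\hm}{\widehat{\mu_n}(4)}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\dW}{d_{\rm W}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\dTV}{d_{\rm TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Sharp rates of convergence for the nodal length\\ of arithmetic random waves}
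\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of the distance between the normalized nodal length of an arithmetic random wave on the two-dimensional torus and each of its non-Gaussian limit laws, in the 1-Wasserstein, Kolmogorov and total variation metrics. The upper and lower bounds agree up to absolute constants, for every eigenvalue. If $\N$ is the multiplicity of the eigenvalue, the Wasserstein rate is $\N^{-1}$, deteriorating to $\N^{-3/4}$ at the degenerate limit law. The bound of Peccati and Rossi (2018) was $\N^{-1/4}$. The proof uses Wiener chaos, a conditioning argument which turns the higher chaotic components into a small independent noise, and the additive energy bounds of Xie and Zhang (2026).
\end{abstract}

\section{Introduction}

The length of the zero set of a Gaussian Laplace eigenfunction on the flat torus has non-Gaussian fluctuations, whose law depends on how lattice points are spread on a circle \cite{KKW,MPRW}. Peccati and Rossi \cite{PR} gave a rate for this limit theorem by comparing the length with its projection on the fourth Wiener chaos. The purpose of this paper is to find the true rate. In the non-degenerate case it is the \emph{square} of the $L^2$ error of that comparison, so the remaining chaotic components have to be analysed rather than discarded.

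\subsection{Setup}

Let $\T=\R^2/\Z^2$, and let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
\Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \N_n=|\Lambda_n|,\qquad E_n=4\pi^2n,\qquad e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}.
\]
The \emph{arithmetic random wave} and its covariance function are
\[
T_n(x)=\N_n^{-1/2}\sum_{\lambda\in\Lambda_n}a_\lambda e_\lambda(x),\qquad r_n(x)=\N_n^{-1}\sum_{\lambda\in\Lambda_n}e_\lambda(x),
\]
where the $a_\lambda$ are standard complex Gaussians, independent apart from $a_{-\lambda}=\overline{a_\lambda}$. We study
\[
\cL_n={\rm length}\,(T_n^{-1}(0)),\qquad \tL_n=\frac{\cL_n-\E\cL_n}{\sqrt{\Var\cL_n}} .
\]
Identify $\Z^2$ with $\Z[i]$, and let $\hm=\N_n^{-1}\sum_\lambda\lambda^4/n^2\in[-1,1]$. For $\eta\in[0,1]$ and independent standard Gaussians $g_1,g_2$, let
\[
\M_\eta=\beta_\eta\Big(1-\frac{1+\eta}2g_1^2-\frac{1-\eta}2g_2^2\Big),\qquad \beta_\eta=(1+\eta^2)^{-1/2}.
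\]
Thus $\M_\eta\le\beta_\eta$. We write $\dW$, $\dK$ and $\dTV$ for the 1-Wasserstein, Kolmogorov and total variation distances.

\smallskip
\noindent{\bf Notation.} Constants in $\ll$, $\asymp$ and $O(\cdot)$ are absolute, unless a subscript indicates otherwise. The norm of $L^p(\P)$ is $\|\cdot\|_p$.

\subsection{Previous work}

\subsubsection{Nodal length}

Rudnick and Wigman \cite{RW} showed that $\E\cL_n=\sqrt{E_n/8}$. Krishnapur, Kurlberg and Wigman \cite{KKW} proved that $\Var\cL_n\sim(1+\hm^2)E_n/(512\N_n^2)$ as $\N_n\to\infty$. Marinucci, Peccati, Rossi and Wigman \cite{MPRW} proved that $\tL_n$ converges in law to $\M_\eta$ when $\N_n\to\infty$ and $|\hm|\to\eta$. The quantitative version in \cite[Theorem 2]{PR} reads
\begin{equation}\label{PR}
\dW(\tL_n,\M_\eta)\ll \N_n^{-1/4}\vee\big||\hm|-\eta\big|^{1/2}.
\end{equation}
Moderate deviations are treated in \cite{MRV}, and the differentiability of nodal volumes as Gaussian functionals in \cite{AP,PS}. We know of no earlier lower bound for these distances, and of no rate in total variation.

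\subsubsection{Spectral correlations}

The moment $\int_\T r_n^{2k}$ is $\N_n^{-2k}$ times the number of $2k$-tuples in $\Lambda_n$ with sum zero. The proof of \eqref{PR} uses the bound $\int r_n^6\ll\N_n^{-5/2}$ of Bombieri and Bourgain \cite{BB}. Cushman, Demeter and Wu \cite{CDW} improved it to $\N_n^{-3+o(1)}$. In a recent preprint, Xie and Zhang \cite[Theorem 1.1 and \S5]{XZ} proved that, for an absolute $\delta_0>0$ and all $n\in S$,
\begin{equation}\label{XZ}
\int_\T r_n^6\ll\N_n^{-3},\qquad \int_\T r_n^8\ll\N_n^{-3-\delta_0}.
\end{equation}
They also give applications to the fluctuations of $\cL_n$. By \eqref{XZ} and \cite[Lemma 2]{PR}, $\tL_n$ is within $O(\N_n^{-1/2})$ of its fourth chaotic component in $L^2$. That error cannot be reduced (see Lemma \ref{l:46}), so the comparison with the fourth chaos does not lead beyond the rate $\N_n^{-1/2}$.

\subsection{Main results}

\begin{theorem}\label{main}
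Let $n\in S$ and $\eta\in[0,1]$, and put
\[
v_n=1-\hm^2,\qquad v=1-\eta^2,\qquad \kappa_n=v_n+\N_n^{-1/2}.
\]
Then, with absolute constants,
\begin{align}
\dW(\tL_n,\M_\eta)&\asymp\frac1{\N_n\sqrt{\kappa_n}}+\big|v_n^{3/2}-v^{3/2}\big|,\label{mW}\\
\dK(\tL_n,\M_\eta)\asymp\dTV(\tL_n,\M_\eta)&\asymp\frac1{\sqrt{\N_n\kappa_n}}+\big|v_n^{1/2}-v^{1/2}\big|.\label{mTV}
\end{align}
\end{theorem}

In particular, the right-hand side of \eqref{PR} can be replaced by $\N_n^{-3/4}\vee||\hm|-\eta|$, uniformly in $n$ and $\eta$. For a fixed limit law, Theorem \ref{main} takes the following form.

\begin{corollary}\label{cor}
For fixed $\eta\in[0,1)$,
\[
\dW(\tL_n,\M_\eta)\asymp_\eta\N_n^{-1}+|\hm^2-\eta^2|,\qquad \dTV(\tL_n,\M_\eta)\asymp_\eta\N_n^{-1/2}+|\hm^2-\eta^2|.
\]
For $\eta=1$,
\[
\dW(\tL_n,\M_1)\asymp\N_n^{-3/4}+v_n^{3/2},\qquad \dTV(\tL_n,\M_1)\asymp\N_n^{-1/4}+v_n^{1/2}.
\]
\end{corollary}

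To deduce the corollary, separate the cases $v_n\ge v/2$ and $v_n<v/2$ when $\eta<1$, and the cases $v_n\ge\N_n^{-1/2}$ and $v_n<\N_n^{-1/2}$ when $\eta=1$.

The slow rate $\N_n^{-3/4}$ does occur. By Hecke's equidistribution theorem there are Gaussian primes of arbitrarily small argument $\theta>0$. If $p$ is the norm of such a prime and $n=p^j$, then $\N_n=4(j+1)$ and $v_n\ll(j\theta)^2$.

\begin{remark}
Theorem \ref{main} uses \eqref{XZ}, but the upper bounds need very little of it. If one only knows that $\int r_n^6\ll\N_n^{-2-2\theta}$ with $0<\theta\le1/2$, their proof works with $\eps=\N_n^{-\theta'}$ in place of $\N_n^{-1/2}$, for any $0<\theta'<\theta$ and a sufficiently small $\delta$ in \S\ref{s:rep}. Thus \cite{BB} already gives $\dW(\tL_n,\M_{|\hm|})\le\N_n^{-3/8+o(1)}$, and \cite{CDW} gives both upper bounds up to a factor $\N_n^{o(1)}$. We do not identify leading constants.
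\end{remark}

\section{Outline of our approach}

From now on we usually omit the index $n$, and we write
\[
\eps=\N^{-1/2},\qquad m=\N/2,\qquad F=16\N\,\frac{\cL-\E\cL}{\sqrt{E/2}} .
\]
The projection of $F$ on the $q$-th Wiener chaos is $F[q]$. Until \S\ref{s:end}, $\N$ is assumed to be large.

\subsection{About the proof of the main result}

The second terms in \eqref{mW} and \eqref{mTV} are distances between limit laws.

\begin{proposition}\label{p:family}
Let $\eta,\eta'\in[0,1]$, $v=1-\eta^2$ and $v'=1-\eta'^2$. Then
\[
\dW(\M_\eta,\M_{\eta'})\asymp|v^{3/2}-v'^{3/2}|,\qquad \dK(\M_\eta,\M_{\eta'})\asymp\dTV(\M_\eta,\M_{\eta'})\asymp|v^{1/2}-v'^{1/2}|.
\]
\end{proposition}

The first terms have the following origin. Up to a smaller error, $\tL_n$ is the limit variable perturbed by an \emph{independent} centered noise of size $\eps$. Such a noise acts on the Wasserstein distance only at second order. It also pushes some mass past the endpoint $\beta_\eta$, and this gives the lower bounds. To state this precisely, put
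\[
\eta_*=\begin{cases}|\hm|&\text{if }v_n\ge\eps,\\ 1&\text{if }v_n<\eps,\end{cases}\qquad \Sigma_*=\diag\Big(\frac{1+\eta_*}2,\frac{1-\eta_*}2\Big).
\]

\begin{proposition}\label{p:rep}
After adjoining an independent Gaussian variable if necessary, there are a $\sigma$-field $\cG$ and a standard Gaussian vector $g\in\R^2$ independent of $\cG$ such that
\begin{equation}\label{rep}
\tL_n=\beta_{\eta_*}\big(1-g^\top(\Sigma_*+A)g+B+Y+Z\big),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] The symmetric matrix $A$ and the scalar $B$ are $\cG$-measurable and centered, and $\|A\|_2+\|B\|_2\ll\eps$.
\item[(ii)] $Y$ is a polynomial in $g$ with $\cG$-measurable coefficients, and $\|Y\|_2+\|\nabla_gY\|_2\ll\eps^2/\sqrt\kappa$.
\item[(iii)] $\|Z\|_2\ll\eps^{10}$. Moreover, $Z$ is the limit in $L^1$ of variables $Z_j$ that are locally Lipschitz in $g$ given $\cG$, with $\|\nabla_gZ_j\|_1\ll\eps^{10}$.
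\item[(iv)] For each $K\ge0$ there is $c_K>0$ such that $\P(B>K\eps)\ge c_K$ once $\N$ is large in terms of $K$.
\end{enumerate}
\end{proposition}

The vector $g$ comes from pairing each frequency with its rotation by a right angle, which makes the leading term conditionally Gaussian. This is close in spirit to the symmetrization of quadratic forms in \cite{Go}. Rates of order $1/n$ for even statistics of $n$ independent summands are well known; see \cite{GR} for smooth test functions. The difficulty here is that the test functions are not smooth and the chaotic expansion is infinite.

\subsection{A technical result}

The bounds \eqref{XZ} do not allow us to truncate the expansion at a fixed order with error $\eps^2$. We truncate it at a slowly growing order instead. Let $D$ denote the gradient with respect to the $\N$ real standard Gaussian coordinates of $T$.

\begin{proposition}\label{p:tail}
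Fix $\delta\in(0,1]$ and $K\ge1$, and let $P=\sum_{q\le\N^\delta}F[q]$. As $\N\to\infty$:
\begin{enumerate}
\item[(a)] $\|F-P\|_2\ll_{\delta,K}\N^{-K}$;
\item[(b)] there are locally Lipschitz functions $F_j$ of the Gaussian coordinates such that $F_j\to F$ in $L^1$ and $\limsup_j\|D(F_j-P)\|_1\ll_{\delta,K}\N^{-K}$.
\end{enumerate}
\end{proposition}

Part (b) is needed only for the upper bound in \eqref{mTV}. Section \ref{s:chaos} collects facts about the chaotic components. Propositions \ref{p:tail} and \ref{p:rep} are proved in \S\ref{s:tail} and \S\ref{s:rep}, Theorem \ref{main} in \S\ref{s:main}, and Proposition \ref{p:family} in the Appendix.

\section{Nodal length and Wiener chaos}\label{s:chaos}

\subsection{Chaotic expansion of $\cL_n$}

Let $\Lambda^{++}=\{\lambda\in\Lambda:\lambda_1>0,\ \lambda_2\ge0\}$ and $\Lambda^+=\Lambda^{++}\cup i\Lambda^{++}$, so that $|\Lambda^+|=m$. For $\lambda\in\Lambda^+$ write $a_\lambda=(b_\lambda+ic_\lambda)/\sqrt2$. Then $(b,c)$ is a standard Gaussian vector in $\R^{\N}$, and $C_q$ denotes its $q$-th chaos. We use freely two standard facts \cite{NP}: $\|DH\|_2^2=q\|H\|_2^2$ for $H\in C_q$, and $\|H\|_4\le3^{q/2}\|H\|_2$ for polynomials $H$ of degree at most $q$.

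Put $\tn=\nabla/\sqrt{E/2}$. For each $x$, the vector
\[
X(x)=(T(x),\tn T(x))=\N^{-1/2}\sum_{\lambda\in\Lambda}u(\lambda)a_\lambda e_\lambda(x),\qquad u(\lambda)=\big(1,\,i\lambda_1\sqrt{2/n},\,i\lambda_2\sqrt{2/n}\big),
\]
is standard Gaussian in $\R^3$. Let $\cL(Q)$ be the nodal length in $Q$, where $Q$ is a square or the whole torus. By \cite[Proposition 3.2]{MPRW} and \cite[\S3.3 and \S5]{PR},
\begin{equation}\label{chaos}
\cL(Q)[q]=\sqrt{E/2}\int_Q\phi_q(X(x))\,dx,\qquad \phi_q(t,p)=\sum_{j=0}^q\frac{H_j(0)H_j(t)}{\sqrt{2\pi}\,j!}\,f_{q-j}(p).
\end{equation}
Here $H_j$ is the $j$-th Hermite polynomial, and $f_l$ is the Hermite component of degree $l$ of the Euclidean norm on $\R^2$. The odd components vanish. Since $H_j(0)^2\le j!$ and $\sum_l\|f_l\|^2=2$, the Gaussian $L^2$ norm of $\phi_q$ is at most $1$.

Let $\rho(x)\le1$ be the operator norm of the matrix $C(x)=\E[X(x)X(0)^\top]$.

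\begin{lemma}\label{l:rho}
If $\phi$ is a combination of Hermite polynomials of total degree $q$ on $\R^3$, then
\[
|\E[\phi(X(x))\phi(X(x'))]|\le\rho(x-x')^q\|\phi\|^2 .
\]
Moreover $\int\rho^6\ll\N^{-3}$ and $\int\rho^8\ll\N^{-3-\delta_0}$. Consequently
\begin{equation}\label{Fq}
\|F[6]\|_2\ll\eps,\qquad \|F[q]\|_2^2\ll\eps^2\N^{-\delta_0}\quad(q\ge8).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is a form of Arcones' inequality \cite{Ar}. If $f$ is the symmetric tensor representing $\phi$, the expectation equals $q!\langle f,C(x-x')^{\otimes q}f\rangle$, while $\|\phi\|^2=q!|f|^2$.

Each entry of $C$ is a trigonometric polynomial with spectrum in $\Lambda$ and coefficients of modulus at most $2/\N$. Expanding even powers gives $\int\rho^{2k}\ll_k\int r^{2k}$, so \eqref{XZ} applies. Finally, $\|F[q]\|_2^2\le256\N^2\int\rho^q$ by \eqref{chaos}.
\end{proof}

\subsection{Fourth and sixth chaotic components}

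For $\lambda\in\Lambda^+$ let $\xi_\lambda=|a_\lambda|^2$ and $\omega_\lambda=\lambda^2/n\in\mathbb C=\R^2$. The $\xi_\lambda$ are independent standard exponentials, and $\omega_{i\lambda}=-\omega_\lambda$. In particular $\sum_{\Lambda^+}\omega_\lambda=0$. By the symmetry of $\Lambda$ under conjugation, and after exchanging the two coordinates of every $\omega_\lambda$ if $\hm<0$,
\[
\Sigma:=\frac1m\sum_{\lambda\in\Lambda^+}\omega_\lambda\omega_\lambda^\top=\diag(\sigma_1,\sigma_2),\qquad \sigma_1=\frac{1+|\hm|}2,\quad\sigma_2=\frac{1-|\hm|}2\asymp v_n .
\]
Let $\ell_k$ be $(-1)^k$ times the $k$-th Laguerre polynomial. Thus $\ell_1(\xi)=\xi-1$, $\ell_1^2=1+2\ell_1+2\ell_2$, and $\ell_k(\xi_\lambda)$ is a unit vector of $C_{2k}$. Define, with sums over $\Lambda^+$,
\[
W=m^{-1/2}\sum\ell_1(\xi_\lambda),\qquad U=m^{-1/2}\sum\ell_1(\xi_\lambda)\,\omega_\lambda,\qquad \psi=m^{-1}\sum\ell_2(\xi_\lambda).
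\]
Write $\overline F[q]=\E[F[q]\mid\xi]$. This conditional expectation is an average over rotations of the phases of the $a_\lambda$, so $\overline F[q]\in C_q$.

Two or four points of a centered circle sum to zero only if they form antipodal pairs. Therefore
\begin{equation}\label{diag}
\int_\T\phi(X(x))\,dx\ \text{ is a function of $\xi$, for every even polynomial $\phi$ of degree at most $4$.}
\end{equation}

\begin{lemma}\label{l:46}
For every $n\in S$ we have $F[2]=0$ and
\[
F[4]=1-|U|^2+2m^{-1/2}W+\psi,\qquad \overline F[6]=2m^{-1/2}W(|U|^2-1)+\Xi,
\]
where $\Xi$ is a polynomial of degree at most $6$ with $\|\Xi\|_2\ll\eps^2$. Also $\Var F[4]=1+\hm^2-1/m$.
\end{lemma}

The formulas for $F[2]$ and $F[4]$ are known \cite{MPRW,PR}.\footnote{The variance in \cite[Lemma 4]{PR} has $34/\N$ in place of our $-2/\N$. The difference plays no role in either paper.} The proof below gives all three components at once. Laguerre expansions of nodal volumes appear in a different form in \cite{No}.

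\begin{proof}
Multiply each $a_{\pm\lambda}$ by $\sqrt{1+t_\lambda}$, with $t_\lambda$ small, and let $\Phi(t)$ be the mean of $F$ evaluated at the resulting stationary field. Put $\tau=\sum t_\lambda\omega_\lambda/(m+\sum t_\lambda)$. The covariance matrix of the gradient of this field, divided by the variance of the field, has eigenvalues $\frac E2(1\pm|\tau|)$. So the Kac--Rice formula gives
\[
\Phi(t)=8\N\Big(\frac1{2\pi}\int_0^{2\pi}\sqrt{1+|\tau|\cos\theta}\,d\theta-1\Big)=-m|\tau|^2+O_n(|t|^4).
\]
The Taylor terms of $\Phi$ of degrees $1$, $2$ and $3$ are therefore
\[
0,\qquad -\frac1m\Big|\sum t_\lambda\omega_\lambda\Big|^2,\qquad \frac2{m^2}\Big(\sum t_\lambda\Big)\Big|\sum t_\lambda\omega_\lambda\Big|^2 .
\]
The density of the law of $(1+t)\xi_\lambda$ with respect to that of $\xi_\lambda$ is $\sum_kt^k\ell_k$, with convergence in $L^2$ for $|t|<1$. Hence $\Phi(t)=\sum_{\bf k}t^{\bf k}\,\E[F\prod\ell_{k_\lambda}(\xi_\lambda)]$. It follows that $\overline F[2j]$ is obtained from the Taylor term of degree $j$ by replacing each power $t_\lambda^k$ with $\ell_k(\xi_\lambda)$.

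By \eqref{diag}, $F[2]=\overline F[2]=0$ and
\[
F[4]=\overline F[4]=-\frac1m\sum_{\lambda\ne\lambda'}\langle\omega_\lambda,\omega_{\lambda'}\rangle\ell_1(\xi_\lambda)\ell_1(\xi_{\lambda'})-\psi .
\]
This gives the stated formula, and the variance $2\tr\Sigma^2-1/m$.

The difference $2m^{-1/2}W|U|^2-\overline F[6]$ comes from the terms $2m^{-2}\langle\omega_{\lambda'},\omega_{\lambda''}\rangle t_\lambda t_{\lambda'}t_{\lambda''}$ with a repeated index. Write $\ell_1^2-\ell_2=1+\varrho$, where $\varrho$ has mean zero.
\begin{itemize}
\item For $\lambda'=\lambda''\ne\lambda$, the constant $1$ contributes $2(m-1)m^{-3/2}W$.
\item For $\lambda=\lambda'\ne\lambda''$, and symmetrically, it contributes $-2m^{-3/2}W$, because $\sum\omega_\lambda=0$.
\item In these cases $\varrho$ contributes $m^{-2}$ times a sum over pairs of distinct indices of products of centered variables. Its $L^2$ norm is $O(1/m)$.
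\item The $m$ terms with three equal indices contribute $O(1/m)$ in $L^2$.
\end{itemize}
The total is $2m^{-1/2}W+O_{L^2}(1/m)$.
\end{proof}

\section{Proof of Proposition \ref{p:tail}}\label{s:tail}

In this section constants may depend on $\delta$, $K$ and $k$.

\subsection{The set of high correlation}

Call $(\lambda^1,\dots,\lambda^k)\in\Lambda^k$ \emph{free} if $\sum c_i\lambda^i\ne0$ for every nonzero $c\in\Z^k$ with $\max|c_i|\le\N$. As in \cite{BB}, we study linear relations through factorization in $\Z[i]$.

\begin{lemma}\label{l:free}
For fixed $k$, the proportion of free $k$-tuples tends to $1$ as $\N\to\infty$.
\end{lemma}

\begin{proof}
Take a union bound over the support of $c$. It then suffices to show, for each fixed $k\ge2$, that a uniformly random $k$-tuple satisfies a relation with all $1\le|c_i|\le\N$ with probability $o(1)$.

Let $p$ run over the primes $p\equiv1\pmod4$ dividing $n$. Let $\nu_p$ be the exponent of $p$ in $n$, and fix a Gaussian prime $\pi_p$ of norm $p$. By unique factorization, $\N=4\prod(\nu_p+1)$, and the valuations of the $\lambda^i$ at the $\pi_p$ are independent and uniform on $\{0,\dots,\nu_p\}$.

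Let $G_p\ge0$ be the difference between the two smallest of the $k$ valuations at $\pi_p$. Suppose that $\sum c_i\lambda^i=0$ and that $\lambda^i$ has the smallest valuation. Then $\pi_p^{G_p}$ divides the rational integer $c_i$, and hence so does $p^{G_p}$. Thus $\prod p^{G_p}\le\prod|c_i|\le\N^k$. For any $s>0$, this has probability at most
\[
\N^{ks}\prod_p\E\,p^{-sG_p}.
\]
We have $\P(G_p=j)\le k^2/(\nu_p+1)$ for every $j$. Also $\P(G_p>0)\ge3^{-k}$, since it suffices that exactly the first valuation be less than $(\nu_p+1)/2$. If $p^s\ge2$, it follows that
\[
\E\,p^{-sG_p}\le\min\Big(1-\frac{3^{-k}}2,\ \frac{2k^2}{\nu_p+1}\Big)\le(\nu_p+1)^{-c},
\]
where $c\in(0,1]$ depends only on $k$. For the finitely many primes with $p^s<2$ we have $\E\,p^{-sG_p}\ll_s(\nu_p+1)^{-1}$. The probability is therefore $\ll_s\N^{ks-c}$. Take $s=c/(2k)$.
\end{proof}

\begin{lemma}\label{l:bad}
Let $\gamma=\N^{-\delta/2}$. For every $K$, $\meas\{x:\rho(x)>1-2\gamma\}\ll\N^{-K}$.
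\end{lemma}

\begin{proof}
Fix a $\sqrt\gamma$-net of the unit sphere of $\R^3$, with $O(1/\gamma)$ points. If $\rho(x)>1-2\gamma$, there are $s,t$ in the net with $\|s\cdot X(x)-t\cdot X(0)\|_2\le4\sqrt\gamma$. That is,
\[
\frac1\N\sum_{\lambda\in\Lambda}|(s\cdot u(\lambda))e_\lambda(x)-t\cdot u(\lambda)|^2\le16\gamma .
\]
The numbers $|s\cdot u(\lambda)|^2$ are at most $2$ and have average $1$, so at least $\N/3$ of them are at least $1/2$. By Markov's inequality, for at least $\N/4$ values of $\lambda$,
\[
\Big|e_\lambda(x)-\frac{t\cdot u(\lambda)}{s\cdot u(\lambda)}\Big|\le20\sqrt\gamma .
\]
For these $\lambda$, the point $\langle\lambda,x\rangle\bmod1$ lies in an arc $I_\lambda$ of length $O(\sqrt\gamma)$ which depends only on $s,t,\lambda$. Let $\mathcal B_{s,t}$ be the set of $x$ for which $\langle\lambda,x\rangle\in I_\lambda$ for at least $\N/4$ values of $\lambda$.

Using Fej\'er kernels, majorize the indicator of $I_\lambda$ by a nonnegative trigonometric polynomial of degree at most $\gamma^{-1/2}\le\N$ and of mean $O(\sqrt\gamma)$. For a free tuple, the integral over $\T$ of the product of the $k$ majorants is the product of their means. Hence
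\[
\meas\{x:\langle\lambda^i,x\rangle\in I_{\lambda^i}\text{ for all }i\le k\}\ll\gamma^{k/2}.
\]
By Lemma \ref{l:free}, each $x\in\mathcal B_{s,t}$ lies in this set for at least $\frac12(\N/4)^k$ free tuples. Summing over free tuples gives $\meas\mathcal B_{s,t}\ll\gamma^{k/2}$. The set in the statement thus has measure $\ll\gamma^{k/2-2}$, and $k$ is arbitrary.
\end{proof}

\subsection{Proof of part (a)}

We use the splitting into regular and singular pairs of squares from \cite{ORW,KKW,PR}, with the threshold moved close to $1$.

First, $\E\cL(Q)^2\ll1/n$ for any square $Q$ of side at most $n^{-1/2}$; compare \cite[Proposition 4]{PR}. Indeed, $\cL(Q)$ is at most the integral of the number of zeros of $T$ on the horizontal and vertical segments crossing $Q$. On such a segment write $f(t)=T(x+tn^{-1/2}{\bf e})$, with ${\bf e}$ a coordinate vector. By Jensen's formula, $f$ has at most $\log_2(\max_{|t|\le2}|f(t)|/|f(0)|)$ zeros in $|t|\le1$. This has bounded second moment, because $f(0)$ is standard Gaussian and $\|f^{(j)}(0)\|_2\le(2\pi)^j$.

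The function $\rho$ is $O(\sqrt n)$-Lipschitz. So we can partition $\T$ into squares of side $1/M$, with $M\asymp\sqrt n/\gamma$, such that $\rho(x-x')$ varies by at most $\gamma$ on each product $Q\times Q'$. Call a pair singular if $\rho(x-x')>1-\gamma$ somewhere on $Q\times Q'$. By Lemma \ref{l:bad} there are $O(M^4\N^{-K})$ singular pairs.

Expand the variance of $\sum_{q>\N^\delta}\cL[q]$ as a sum of covariances over pairs of squares. For singular pairs use Cauchy--Schwarz and the bound on $\E\cL(Q)^2$. For the others use \eqref{chaos} and Lemma \ref{l:rho}. The result is
\[
\sum_{q>\N^\delta}\Var\cL[q]\ll\frac{M^4\N^{-K}}n+n\sum_{q>\N^\delta}(1-\gamma)^q\ll n\big(\gamma^{-4}\N^{-K}+\gamma^{-1}e^{-\N^{\delta/2}}\big).
\]
Since $K$ is arbitrary, (a) follows.\qed

\subsection{Proof of part (b)}

Let $\varphi$ be a smooth probability density supported in $[-1,1]$, and let $\varphi_j(t)=j\varphi(jt)$. Put
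\[
G=\tn T,\qquad I[\Psi]=\int_\T\varphi_j(T)\Psi\,dx,\qquad F_j=16\N\big(I[|G|]-\tfrac12\big).
\]
The $F_j$ are locally Lipschitz in the Gaussian coordinates, and $F_j\to F$ in $L^1$; see \cite[\S3.3]{PR}.

Let $\partial$ be the derivative in one Gaussian coordinate. Then $V=\partial T$ is deterministic, and $V,\tn V,\tn^2V$ are $O(1)$. We have $\varphi_j'(T)=|G|^{-2}G\cdot\tn(\varphi_j(T))$. Integrating by parts in $x$, in the spirit of \cite{AP}, we get
\begin{equation}\label{ibp}
\partial I[\Psi]=I\big[\partial\Psi-\tn\cdot(V\Psi G/|G|^2)\big]
\end{equation}
for smooth $\Psi$ that vanish where $|G|$ is small.

Take a smooth dyadic decomposition $|p|=\sum_{k\ge0}\Psi_k(p)$. Here $\Psi_0$ vanishes near $0$ and equals $|p|$ for $|p|\ge1$. For $k\ge1$, $\Psi_k$ is supported where $|p|\asymp2^{-k}$, and its derivatives of order $l\le2$ are $O(2^{k(l-1)})$. Applying \eqref{ibp} $l\le2$ times writes $\partial^lI[\Psi_k(G)]$ as $I$ of a function bounded by
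\[
C\,2^{k(2l-1)}(1+|G|)\big(1+|\tn^2T|+|\tn^3T|\big)^2 .
\]
For $k\ge1$ this function vanishes unless $|G|\asymp2^{-k}$. The variables $T(x)$ and $G(x)$ are independent. Given them, the higher derivatives are Gaussian with variances $O(1)$ and means $O(|T|+|G|)$. Therefore, uniformly in $j$ and $k$,
\begin{equation}\label{dyadic}
\|\partial^lI[\Psi_k(G)]\|_1\le C\,2^{k(2l-3)}\qquad(l=0,1,2).
\end{equation}

Choose $\tau=2^{-k_0}\asymp\N^{-K-2}$, and let $F_j'=16\N\sum_{k>k_0}I[\Psi_k(G)]$ and $f=F_j-F_j'-P$. By \eqref{dyadic}, $\|F_j'\|_1\ll\N\tau^3$ and $\|\partial F_j'\|_1\ll\N\tau$. Also $\|\partial^2P\|_2\le\N\|F\|_2\ll\N$, by the variance estimate of \cite{KKW}. With \eqref{dyadic} and part (a), this gives, for large $j$,
\[
\|f\|_1\ll\N\tau^3,\qquad\|\partial^2f\|_1\ll\N/\tau .
\]
For $0<s\le1$ we have the interpolation inequality
\[
\|\partial f\|_1\ll s^{-1}\|f\|_1+s\|\partial^2f\|_1 .
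\]
To see this, note that in one variable $|f'(t)|\le s^{-1}(|f(t)|+|f(t-s)|)+\int_{t-s}^t|f''|$. For $t\ge0$, the Gaussian density at $t$ is at most $e^{1/2}$ times its value anywhere on $[t-s,t]$. The case $t<0$ is symmetric.

Taking $s=\tau^2$ gives $\|\partial(F_j-P)\|_1\ll\N\tau$. Summing over the $\N$ coordinates proves (b).\qed

\section{Proof of Proposition \ref{p:rep}}\label{s:rep}

Fix $\delta=\min(\delta_0/4,1/8)$, let $P$ be as in Proposition \ref{p:tail}, and put
\[
R=F[6]-\overline F[6]+\sum_{8\le q\le\N^\delta}F[q],\qquad\theta=1-2m^{-1/2}W .
\]
By Lemma \ref{l:46}, \eqref{Fq} and Proposition \ref{p:tail}(a),
\begin{equation}\label{P}
P=1-\theta|U|^2+\psi+R+\Xi,\qquad\sum_qq^2\|R[q]\|_2^2\ll\eps^2,\qquad\Var F=2\tr\Sigma^2+O(\eps^2).
\end{equation}

\subsection{Derivatives of the remainder}

For each $\lambda\in\Lambda^{++}$ form the two pairs
\[
\Big(\frac{b_\lambda+b_{i\lambda}}{\sqrt2},\frac{b_\lambda-b_{i\lambda}}{\sqrt2}\Big),\qquad\Big(\frac{c_\lambda+c_{i\lambda}}{\sqrt2},\frac{c_\lambda-c_{i\lambda}}{\sqrt2}\Big),
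\]
and attach to both the vector $\omega_\lambda$. List all these pairs as $(y_j,z_j)$, $1\le j\le m$, with attached vectors $w_j$. Then $y$ and $z$ are independent standard Gaussian vectors, and
\[
U=m^{-1/2}\sum_jy_jz_jw_j,\qquad W=m^{-1/2}\Big(\frac{|y|^2+|z|^2}2-m\Big),\qquad\frac1m\sum_jw_jw_j^\top=\Sigma .
\]
Given $y$, the vector $U$ is linear in $z$. The derivatives in the corresponding directions are
\[
\mathsf V_i=m^{-1/2}\sum_jw_{j,i}\,y_j\,\partial_{z_j}\qquad(i=1,2).
\]
The next lemma says that they make the remainder smaller by a further factor $\eps$.

\begin{lemma}\label{l:V}
$\|\mathsf V_i(\psi+R+\Xi)\|_2\ll\eps^2$ for $i=1,2$.
\end{lemma}

\begin{proof}
We have $|\mathsf V_iH|^2\le m^{-1}|y|^2|DH|^2$. By hypercontractivity,
\begin{equation}\label{low}
\|\mathsf V_iH\|_2\ll\|H\|_2\quad\text{for polynomials $H$ of degree at most }6 .
\end{equation}
This deals with $\Xi$.

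Write $y_j=\partial_{y_j}^*+\partial_{y_j}$, where $\partial^*$ is the adjoint for the Gaussian measure. Then
\[
m^{1/2}\mathsf V_i=\sum_jw_{j,i}\,\partial_{y_j}^*\partial_{z_j}+\Delta_i,\qquad\Delta_i=\sum_jw_{j,i}\,\partial_{y_j}\partial_{z_j}=\frac12\sum_{\lambda\in\Lambda^+}\omega_{\lambda,i}\,(\partial_{b_\lambda}^2+\partial_{c_\lambda}^2).
\]
The first operator is $D^*\circ(\text{a contraction of }\R^\N)\circ D$. It therefore maps $C_q$ to itself with norm at most $q$. By \eqref{P} and $\|\psi\|_2=m^{-1/2}$, its value on $\psi+R$ has norm $O(\eps)$. It remains to prove that $\|\Delta_i(\psi+R)\|_2\ll\eps$.

A direct computation gives $\Delta_i\psi=2m^{-1/2}U_i$, which has norm $O(\eps)$. By the chain rule,
\[
\Delta_i[\phi_q(X(x))]=\sum_{k,l}h_{kl}\,(\partial_k\partial_l\phi_q)(X(x)),\qquad h_{kl}=\frac1\N\sum_{\lambda\in\Lambda^+}\omega_{\lambda,i}\,{\rm Re}\big(u_k(\lambda)\overline{u_l(\lambda)}\big).
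\]
The $h_{kl}$ do not depend on $x$, and $|h_{kl}|\le1$. Each $\partial_k\partial_l\phi_q$ has Hermite degree $q-2$ and norm at most $q$. So Lemma \ref{l:rho} gives
\[
\sum_{8\le q\le\N^\delta}\|\Delta_iF[q]\|_2^2\ll\N^2\sum_{8\le q\le\N^\delta}q^2\int\rho^{q-2}\ll\eps^2+\eps^2\N^{3\delta-\delta_0}\ll\eps^2 .
\]
The terms $\Delta_iF[q]$ lie in different chaoses, so their sum has norm $O(\eps)$.

Finally, $\Delta_iF[6]$ is a function of $\xi$, by the chain rule formula and \eqref{diag}. The operator $\Delta_i$ commutes with rotations of the phases, and hence with $\E[\,\cdot\mid\xi]$. Thus $\Delta_i(F[6]-\overline F[6])=0$.
\end{proof}

\subsection{Conditioning}

Let $d=2$ if $v_n\ge\eps$, and $d=1$ otherwise. A prime will denote the first $d$ coordinates of a vector, or the upper $d\times d$ block of a matrix. In both cases $\sigma_d\gg\kappa\ge\eps$. When $d=1$ we have $\sigma_2\ll\eps$, and we count the second coordinate of $U$ as noise. So we put
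\[
R_*=\psi+R+\Xi+{\bf 1}_{\{d=1\}}(\sigma_2-\theta U_2^2),\qquad\text{which gives}\qquad P=\tr\Sigma'-\theta|U'|^2+R_* .
\]
We claim that
\begin{equation}\label{Rstar}
\|R_*\|_2\ll\eps,\qquad|\E R_*|\ll\eps^2,\qquad\|\mathsf V_iR_*\|_2\ll\eps^2\quad(i\le d).
\end{equation}
Only the extra term for $d=1$ remains to be checked. We have $\E U_2^2=\sigma_2$ and $\|U_2^2\|_2\ll\sigma_2\ll\eps$. Also $\|(\theta-1)U_2^2\|_2\ll\eps^2$, so \eqref{low} applies to this part. Lastly,
\[
\mathsf V_1U_2^2=2U_2\cdot m^{-1}\sum_jy_j^2w_{j,1}w_{j,2}.
\]
The last factor is centered, with variance at most $2\sigma_2/m$. Hence $\|\mathsf V_1U_2^2\|_2\ll\sigma_2\eps\ll\eps^2$.

Let $H$ be the $m\times d$ matrix with rows $m^{-1/2}y_jw_j'$, and let $\Gamma=H^\top H$. Then $\Gamma$ is almost surely invertible, $\E\Gamma=\Sigma'$, and $\|\Gamma-\Sigma'\|_2\ll\eps$. The matrix $O=H\Gamma^{-1/2}$ depends only on $y$ and has orthonormal columns. Define
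\[
g=O^\top z,\qquad\cG=\sigma(y,\,z-Og).
\]
Then $g$ is standard Gaussian in $\R^d$ and independent of $\cG$. Moreover
\[
U'=\Gamma^{1/2}g,\qquad\nabla_g=O^\top\nabla_z=\Gamma^{-1/2}(\mathsf V_i)_{i\le d} .
\]

The entries of $\Sigma'^{-1/2}\Gamma\Sigma'^{-1/2}-{\rm Id}$ lie in the second chaos and have variance $\ll1/(m\sigma_d)\ll\eps$. By the exponential tail bound on the second chaos, the event $\mathcal E=\{\Gamma\ge\Sigma'/2\}$ satisfies $\P(\mathcal E^c)\ll\exp(-c\N^{1/4})$. On $\mathcal E^c$ we use $|\nabla_gR_*|\le|DR_*|$. Since $R_*$ is a polynomial of degree at most $\N^{1/8}$, hypercontractivity and \eqref{Rstar} give
\[
\|\nabla_gR_*\|_2^2\le\frac2{\sigma_d}\sum_{i\le d}\|\mathsf V_iR_*\|_2^2+3^{\N^{1/8}}\|DR_*\|_2^2\,\P(\mathcal E^c)^{1/2}\ll\frac{\eps^4}\kappa .
\]
Let $B_0=\E[R_*\mid\cG]$. The Gaussian Poincar\'e inequality in $g$ yields
\begin{equation}\label{poinc}
\|R_*-B_0\|_2\ll\eps^2/\sqrt\kappa\le\eps^{3/2}.
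\end{equation}

Next let $\theta_0=\E[\theta\mid\cG]$. Since $|z|^2=|z-Og|^2+|g|^2$, we have $\theta=\theta_0-(|g|^2-d)/m$. With $A_0=\theta_0\Gamma$ we obtain
\[
P=\tr\Sigma'-g^\top A_0g+B_0+Y_0,\qquad Y_0=R_*-B_0+m^{-1}(|g|^2-d)\,g^\top\Gamma g ,
\]
and $\|Y_0\|_2+\|\nabla_gY_0\|_2\ll\eps^2/\sqrt\kappa$. Also $\|A_0-\Sigma'\|_2\ll\eps$, and
\[
\E A_0-\Sigma'=\E[(\theta_0-1)(\Gamma-\Sigma')]=O(\eps^2).
\]

It remains to normalize. If $d=1$, complete $g$ with an independent Gaussian and pad the matrices with zeros. In both cases $\Sigma'=(\tr\Sigma')\Sigma_*$. By \eqref{P}, and because $\sigma_2^2\ll\eps^2$ when $d=1$,
\[
c_*:=(\beta_{\eta_*}\sqrt{\Var F})^{-1}=(\tr\Sigma')^{-1}+O(\eps^2)=1+O(\eps).
\]
We have $\tL_n=\beta_{\eta_*}c_*F$. Put
\[
A=c_*(A_0-\E A_0),\qquad B=c_*(B_0-\E B_0),\qquad Z=c_*(F-P),\qquad Z_j=c_*(F_j-P).
\]
Then \eqref{rep} holds, with $Y$ equal to $c_*Y_0$ plus a quadratic polynomial in $g$ whose coefficients are deterministic and $O(\eps^2)$. This proves (i) and (ii). Proposition \ref{p:tail} and the inequality $|\nabla_gZ_j|\le|DZ_j|$ give (iii), after discarding finitely many $j$.

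\subsection{The noise does not degenerate}

We prove (iv). Let $\mathcal S$ be generated by the unordered pairs $\{\xi_\lambda,\xi_{i\lambda}\}$, $\lambda\in\Lambda^{++}$. The variable $\psi$ is $\mathcal S$-measurable, and $\E[F[6]-\overline F[6]\mid\mathcal S]=0$. By \eqref{Fq}, the rest of $R$ has norm $o(\eps)$. Furthermore,
\[
\E[U_2^2\mid\mathcal S]=\frac1m\sum_{\lambda\in\Lambda^{++}}\omega_{\lambda,2}^2(\xi_\lambda-\xi_{i\lambda})^2
\]
has mean $\sigma_2$ and variance $\ll\sigma_2/m$, which is $\ll\eps^3$ when $d=1$. Together with \eqref{poinc}, this gives $\|\E[B\mid\mathcal S]-\psi\|_2=o(\eps)$.

By the central limit theorem, $\psi/\eps$ converges in law to $N(0,2)$. Jensen's inequality now shows that
\[
\liminf_{\N\to\infty}\E(B/\eps-K)_+\ge\lim_{\N\to\infty}\E(\psi/\eps-K)_+>0 .
\]
Since $\|B/\eps\|_2\ll1$, the Cauchy--Schwarz inequality gives (iv).\qed

\section{Proof of Theorem \ref{main}}\label{s:main}

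In \eqref{rep} write $g=\sqrt{2\zeta}\,(\cos\vartheta,\sin\vartheta)$. Then $\zeta$ is standard exponential, $\vartheta$ is uniform, and $\zeta,\vartheta,\cG$ are independent. Put
\[
a=1+\eta_*\cos2\vartheta,\qquad\alpha=g^\top Ag/\zeta .
\]
The variable $\alpha$ does not depend on $\zeta$, and $|\alpha|\le2|A|$, where $|A|$ is the operator norm. Given $\vartheta$, the pair $(\alpha,B)$ is centered and has $L^2$ norm $O(\eps)$. We have
\begin{equation}\label{polar}
\tL_n=\beta_{\eta_*}\big(1-a\zeta+B-\alpha\zeta+Y+Z\big),\qquad\M_{\eta_*}\overset d=\beta_{\eta_*}(1-a\zeta).
\end{equation}
The factor $\kappa^{-1/2}$ in the theorem comes from the identity
\begin{equation}\label{angle}
\E\frac1{a+\eps}=\big((1+\eps)^2-\eta_*^2\big)^{-1/2}\asymp\kappa^{-1/2}.
\end{equation}

\subsection{Upper bound in Wasserstein distance}

By Proposition \ref{p:rep}, removing $Y+Z$ costs $O(\eps^2/\sqrt\kappa)$. Let $h$ be smooth and compactly supported, with $|h'|\le1$. For fixed $a>0$ and real $\alpha,B$, define
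\[
\chi(t)=\int_0^\infty h\big(1-a\zeta+t(B-\alpha\zeta)\big)e^{-\zeta}d\zeta,\qquad\Delta=|\alpha|+|B| .
\]
Clearly $|\chi'|\le\Delta$. Suppose that $\Delta\le a/2$ and $0\le t\le1$. Then $a+t\alpha\ge a/2$, and
\[
\chi''(t)=-\frac1{a+t\alpha}\int_0^\infty\frac d{d\zeta}\Big[h'\big(1+tB-(a+t\alpha)\zeta\big)\Big](B-\alpha\zeta)^2e^{-\zeta}d\zeta .
\]
Integration by parts gives $|\chi''(t)|\ll\Delta^2/a$. In all cases, therefore,
\[
|\chi(1)-\chi(0)-\chi'(0)|\ll\min(\Delta,\Delta^2/a).
\]
The term $\chi'(0)$ is linear in $(\alpha,B)$, so its mean given $\vartheta$ is zero. The mean of the right-hand side given $\vartheta$ is $\ll\min(\eps,\eps^2/a)\ll\eps^2/(a+\eps)$. By \eqref{angle},
\begin{equation}\label{upW}
\dW(\tL_n,\M_{\eta_*})\ll\eps^2/\sqrt\kappa .
\end{equation}

\subsection{Upper bound in total variation}

For a locally Lipschitz function $\Upsilon$ of $\zeta$, let $J(\Upsilon)=\int_\eps^\infty(|\Upsilon|+|\Upsilon'|)e^{-\zeta}d\zeta$. If $f$ is continuous and $|f|\le1$, then
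\begin{equation}\label{tv}
\Big|\int_\eps^\infty\big(f(\Upsilon(\zeta)-a\zeta)-f(-a\zeta)\big)e^{-\zeta}d\zeta\Big|\le\frac{2J(\Upsilon)}a .
\end{equation}
Indeed, $\Theta(\zeta)=\int_{-a\zeta}^{\Upsilon(\zeta)-a\zeta}f$ satisfies $|\Theta|\le|\Upsilon|$ and
\[
a\big(f(\Upsilon-a\zeta)-f(-a\zeta)\big)=f(\Upsilon-a\zeta)\Upsilon'-\Theta' .
\]
Integrate the term $\Theta'$ by parts, and use $|\Upsilon(\eps)|e^{-\eps}\le J(\Upsilon)$.

Apply \eqref{tv}, given $\cG$ and $\vartheta$, to $\Upsilon=B-\alpha\zeta+Y+Z_j$. We have $J(B-\alpha\zeta)\le|B|+2|\alpha|$. Since $|\partial_\zeta Y|\le|\nabla_gY|/\sqrt{2\zeta}$, Cauchy--Schwarz gives $\E J(Y)^2\ll\eps^4\log(1/\eps)/\kappa$. Similarly $\E J(Z_j)\ll\eps^9$ for large $j$. Consequently
\begin{align*}
|\E f(\Upsilon-a\zeta)-\E f(-a\zeta)|&\ll\eps+\E\min(1,\eps/a)+\P(J(Y)>\eps)+\P(J(Z_j)>\eps)\\
&\ll\frac\eps{\sqrt\kappa}+\frac{\eps^2\log(1/\eps)}\kappa\ll\frac\eps{\sqrt\kappa},
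\end{align*}
by \eqref{angle} and $\kappa\ge\eps$. Let $j\to\infty$ and take the supremum over $f$. By \eqref{polar},
\begin{equation}\label{upTV}
\dK(\tL_n,\M_{\eta_*})\le\dTV(\tL_n,\M_{\eta_*})\ll\eps/\sqrt\kappa .
\end{equation}

\subsection{Mass beyond the endpoint}

We show that for each $K\ge0$, once $\N$ is large in terms of $K$,
\begin{equation}\label{edge}
\P(\tL_n>\beta_{\eta_*}+K\eps)\gg_K\eps/\sqrt\kappa .
\end{equation}
By (i), (iv) and Chebyshev's inequality, there is $C_K\ge1$ such that the event
\[
\{B>(2K+2)\eps,\ |A|\le C_K\eps\}
\]
has probability $\gg_K1$. It is independent of the event $\{(a+2C_K\eps)\zeta\le\eps\}$, whose probability is $\gg_K\eps\,\E(a+\eps)^{-1}\asymp\eps/\sqrt\kappa$. On the other hand,
\[
\P(|Y+Z|>\eps)\ll\eps^2/\kappa\le\eps^{1/2}\cdot\eps/\sqrt\kappa .
\]
If the first two events occur and $|Y+Z|\le\eps$, then \eqref{polar} gives $\tL_n>\beta_{\eta_*}(1+2K\eps)$. Since $\beta_{\eta_*}\ge1/2$, this proves \eqref{edge}.

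\subsection{Conclusion}\label{s:end}

If $\eta_*\ne|\hm|$, then $v_n<\eps$ and $\kappa\asymp\eps$. By Proposition \ref{p:family}, \eqref{upW} and \eqref{upTV} therefore remain true with $|\hm|$ in place of $\eta_*$. Proposition \ref{p:family} and the triangle inequality now give the upper bounds in \eqref{mW} and \eqref{mTV}. They also give each lower bound when the second term on its right-hand side exceeds a large absolute constant $C_0$ times the first.

Suppose instead that the second term is at most $C_0$ times the first. We claim that $v-v_n\le C\eps$, and we may assume that $v>v_n$. In the case of \eqref{mW},
\[
(v-v_n)^{3/2}\le v^{3/2}-v_n^{3/2}\ll\eps^{3/2}.
\]
In the case of \eqref{mTV},
\[
v-v_n=(\sqrt v-\sqrt{v_n})(\sqrt v+\sqrt{v_n})\ll\frac\eps{\sqrt\kappa}\Big(\sqrt\kappa+\frac\eps{\sqrt\kappa}\Big)\ll\eps .
\]
Now $\beta_\eta=(2-v)^{-1/2}$ is increasing and Lipschitz in $v$, and $|1-\eta_*^2-v_n|\le\eps$. So $\beta_\eta\le\beta_{\eta_*}+K\eps$ for an absolute $K$. Since $\M_\eta\le\beta_\eta$, the estimate \eqref{edge}, used with $K$ and $K+1$, gives
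\[
\dK(\tL_n,\M_\eta)\ge\P(\tL_n>\beta_\eta)\gg\frac\eps{\sqrt\kappa},\qquad\dW(\tL_n,\M_\eta)\ge\E(\tL_n-\beta_\eta)_+\gg\frac{\eps^2}{\sqrt\kappa}.
\]
This proves the theorem when $\N$ exceeds an absolute constant $\N_0$.

If $\N\le\N_0$, both right-hand sides are $\asymp1$, and all three distances are at most $2$. Lemma \ref{l:46} gives $\Var F\ge1/2$, and $\cL\ge0$ gives $F\ge-8\N$. Hence $\tL_n\ge-12\N_0$. But $\P(\M_\eta<-12\N_0-1)\gg1$ uniformly in $\eta$, so all three distances are $\gg1$.\qed

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{p:family}]
Use $\beta=\beta_\eta$ as the parameter. Note that $d\beta/dv\asymp1$ and $2\beta^2-1=v/(2-v)\asymp v$. For ${\rm Re}\,s\ge0$,
\[
\E e^{s\M_\eta}=e^{s\beta}\,\Pi^{-1/2},\qquad\Pi=\big(1+s\beta(1+\eta)\big)\big(1+s\beta(1-\eta)\big)=1+2s\beta+s^2(2\beta^2-1).
\]
Differentiating, we find
\begin{equation}\label{lap}
\frac d{d\beta}\E e^{s\M_\eta}=(2\beta^2-1)\,s^3e^{s\beta}\,\Pi^{-3/2}.
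\end{equation}

\emph{Upper bounds.} The function $\Pi^{-3/2}$ is the Laplace transform of $\beta((1+\eta)G+(1-\eta)G')$, where $G,G'$ are independent Gamma$(3/2)$ variables. This variable equals $\beta(1+\eta t)\zeta_3$, where $\zeta_3=G+G'$ is Gamma$(3)$, and $t=(G-G')/\zeta_3$ is independent of $\zeta_3$ with density $\frac2\pi\sqrt{1-t^2}$. By Fourier inversion, for $h\in C_c^\infty(\R)$,
\[
\frac d{d\beta}\E h(\M_\eta)=(2\beta^2-1)\,\E h'''\big(\beta-\beta(1+\eta t)\zeta_3\big).
\]
The density of $\zeta_3$ is $C^1$ on $\R$, and its second derivative is integrable and of bounded variation. Integrating by parts two or three times gives, for $b>0$,
\[
|\E h'''(\beta-b\zeta_3)|\ll\min\big(b^{-2}\|h'\|_\infty,\ b^{-3}\|h\|_\infty\big).
\]
Moreover $\E(1+\eta t)^{-k}\ll v^{3/2-k}$ for $k=2,3$. Hence
\[
\Big|\frac d{dv}\E h(\M_\eta)\Big|\ll\min\big(v^{1/2}\|h'\|_\infty,\ v^{-1/2}\|h\|_\infty\big).
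\]
Integration in $v$ gives the upper bounds for $\dW$ and $\dTV$.

\emph{Lower bounds.} Let $v>v'$, take $s=1/v$, and put $h(x)=\exp(-s(\beta_\eta-x)_+)$. For $\beta_{\eta'}\le\beta\le\beta_\eta$ we have $\Pi\ll s$ and $s(\beta_\eta-\beta)\ll1$. The factor $2\beta^2-1$ is nonnegative on this interval, and it is $\gg v$ on its upper half. So \eqref{lap} gives
\[
\E h(\M_\eta)-\E h(\M_{\eta'})\gg s^{3/2}\,v\,(v-v')\asymp v^{1/2}-v'^{1/2}.
\]
The function $h$ is increasing with values in $[0,1]$, which gives the lower bound for $\dK\le\dTV$. It is also $s$-Lipschitz, so $\dW\gg v\,(v^{1/2}-v'^{1/2})\asymp v^{3/2}-v'^{3/2}$.
\end{proof}

\end{document}
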